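# Six-dimensional extremal horizons with a self-dual conformal Killing form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the rotating vacuum extremal horizons in six dimensions whose cross-section carries a self-dual conformal Killing 2-form commuting with the Ricci tensor. No isometries are assumed and the cosmological constant is arbitrary. On $S^4$ the Myers–Perry–(anti-)de Sitter horizons are the only ones.

**0. Introduction.** The cross-section $M$ of a degenerate Killing horizon in a vacuum spacetime with Einstein constant $\lambda$ carries a Riemannian metric $g$ and a 1-form $X$ such that
$$\rho=\tfrac12X\otimes X-\tfrac12L_{X^\sharp}g+\lambda g,\tag{0.1}$$
where $\rho$ is the Ricci tensor of $g$. We call a closed connected oriented 4-manifold with a solution of (0.1) a *horizon*. It is *rotating* if $X$ is not exact.

We determine all rotating horizons with a nonzero self-dual conformal Killing 2-form commuting with $\rho$. Away from the zeros of the form, this condition says that $g$ is conformally Kähler and $\rho$ is Hermitian. We prove that such a horizon is either a Myers–Perry–(anti-)de Sitter horizon on $S^4$ or belongs to one of three explicit families of $S^2$-bundles over surfaces (Theorem 3.1). For uniqueness on $S^4$ it is enough to assume the condition on one open set (Corollary 3.2).

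The classification problem for (0.1) is surveyed in [KL3]. It is solved on surfaces [DL], and in dimension three for $\lambda=0$ with two commuting Killing fields [KL1]. In higher dimensions the Ricci-flat case with a torus action of cohomogeneity one is treated in [HI], but this excludes $S^4$. Kunduri and Lucietti [KL2] record the problem as open even under the torus symmetry of the Myers–Perry solution. They construct solutions from an ansatz and analyse them globally for $\lambda\le0$. The uniqueness theorems [HOY], [KFK] for the Kerr–NUT–(A)dS metrics require a closed conformal Killing form on the whole spacetime. We know of no earlier uniqueness theorem for the six-dimensional Myers–Perry horizon. We have also not found our family (IV), which has $\lambda>0$, in the literature. The classification without the 2-form, or with one that does not commute with $\rho$, is not settled here.

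Conformally Kähler Einstein metrics are studied in [DM] by means of special Kähler–Ricci potentials. Jelonek [J] reduces the Einstein–Weyl case with Hermitian Ricci tensor to such potentials by transferring a canonical Killing field to the Kähler metric, and we use this technique in Sections 3 and 4. For horizons the conformal factor can be a second, independent Killing potential. The general Myers–Perry horizon arises in this way.

In Section 1 we collect facts about Killing fields, and in Section 2 we describe the models. In Section 3 we state the theorem and rewrite (0.1) in terms of two Killing potentials. Section 4 treats dependent potentials and Section 5 independent ones.

**1. Horizons and Killing fields.** Our Laplacian is $\Delta=\operatorname{tr}\nabla d$. The following theorem is due to Dunajski and Lucietti [DL], with additions in [CDKL] and [CD].

**Theorem 1.1.** *On a rotating horizon there are a function $v>0$, a Killing field $K\ne0$ and a constant $\mu$ such that $Kv=0$, $X=2v^{-2}(K^\flat-v\,dv)$ and*
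$$\rho=2v^{-1}\nabla dv+2v^{-4}K^\flat\otimes K^\flat+\lambda g,\tag{1.1}$$
$$\tfrac12\Delta(v^2)-2v^{-2}|K|^2+\lambda v^2=\mu.\tag{1.2}$$
*All these objects are real-analytic in harmonic coordinates.*

Conversely, (1.1) with $K\neq0$ Killing and $Kv=0$ defines a rotating horizon. The pair $(v,K)$ may be replaced by $(\beta v,\beta^2K)$ for any constant $\beta>0$.

A 2-form $\psi$ is *conformal Killing* if $3\nabla_V\psi=i_Vd\psi-V^\flat\wedge d^*\psi$ for all $V$. Such forms correspond to parallel sections of a natural connection [S]. They are therefore analytic here, and on a simply connected horizon a local one extends globally.

Where a self-dual form $\psi$ is nonzero, write $\psi=u\,g(J\cdot,\cdot)$ with $u>0$ and $J^2=-1$. By [P], $\psi$ is conformal Killing there if and only if $(u^{-2}g,J)$ is Kähler. In that case $J\nabla u$ is a constant multiple of $(d^*\psi)^\sharp$.

*Definition.* A nonzero self-dual conformal Killing form is *adapted* if it commutes with the Ricci endomorphism, that is, if $\rho$ is $J$-invariant.

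**Lemma 1.2.** *If $\psi$ is an adapted form on a rotating horizon, then $L_K\psi=0$ and the zero set of $\psi$ has codimension at least two.*

*Proof.* We first show that $g$ is not Einstein (see also [BG]). If $\rho=\lambda'g$, then along a unit speed geodesic $c$ the bounded function $f=X(\dot c)$ satisfies $f'=\frac12f^2+\lambda-\lambda'$. A solution with $f'>0$ somewhere blows up, so $L_{X^\sharp}g\le0$. The trace of this tensor has integral zero, so the tensor vanishes. Then $X\otimes X$ is a multiple of $g$ and $X=0$, a contradiction.

Two independent self-dual forms generate $\Lambda^+$ as a Lie algebra, and a symmetric endomorphism commuting with $\Lambda^+$ is scalar. Hence $L_K\psi=f\psi$ on some open set. Conformal Kähler metrics for the same complex structure are homothetic, so $f$ is constant, and $L_K\psi=f\psi$ on $M$ by analyticity. At a maximum of $|\psi|$ we get $f=0$.

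The conformal Killing operator has injective symbol. Looking at the leading term of $\psi$ along a hypersurface of zeros shows that there is no such hypersurface. $\diamondsuit$

**Lemma 1.3.** *Let $\xi\neq0$ be a Killing field on $M$ vanishing at $o$. If $\big|d|\xi|\big|$ tends to $c$ at $o$, then $c>0$ and the flow of $\xi$ has least period $2\pi/c$.*

*Proof.* Let $S=(\nabla\xi)_o\ne0$. Along the geodesic with initial vector $z\notin\ker S$ the limit is $|S^2z|/|Sz|$. So all nonzero eigenvalues of $S$ are $\pm ic$. An isometry is determined by its 1-jet at $o$. $\diamondsuit$

**2. The model horizons.** Let $(\Sigma,g_\Sigma)$ be an oriented surface and let $\theta$ be a connection form over it, with $d\theta=n\,\mathrm{vol}_\Sigma$ and vertical field $K$, $\theta(K)=1$. Consider the data of *Calabi type*
$$g=\frac{dx^2}{A(x)}+A(x)\theta^2+b(x)g_\Sigma,\qquad v^2=1+x^2,\tag{2.1}$$
and put $W=(1+x^2)b$. The local solutions in the next lemma were found, for positively curved $\Sigma$, in [KL2].

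**Lemma 2.1.** *Let $b=b_0+b_1x+b_2x^2$ have discriminant $n^2$, and put $\gamma=\mu-\lambda$. Then* (2.1) *satisfies* (1.1) *and* (1.2) *if and only if $b_1=0$, $g_\Sigma$ has constant curvature $\kappa=\lambda b_0+\gamma b_2$, and*
$$x(WA)'-WA=W(\gamma-\lambda x^2).\tag{2.2}$$

*Proof.* Equation (1.2) is (2.2). The Ricci tensor has the eigenvalue $-\frac12A''-\frac{A'b'}{2b}+\frac{n^2A}{2b^2}$ on the span of $\partial_x$ and $K$. On the orthogonal complement it has the eigenvalue $\frac\kappa b-\frac{(Ab')'}{2b}-\frac{n^2A}{2b^2}$. Thus (1.1) reads
$$A''+\frac{W'}WA'+\Big(\frac4{(1+x^2)^2}-\frac{n^2}{b^2}\Big)A=-2\lambda,\tag{2.3}$$
$$2(\kappa-\lambda b)=(Ab')'+\frac{n^2A}b+\frac{2xAb'}{1+x^2}.$$
The second equation makes $\kappa$ constant. Eliminating $A'$ from it by (2.2) turns it into
$$b_1(A+\gamma+\lambda x^2)=2(\kappa-\lambda b_0-\gamma b_2)x.$$
If $b_1\neq0$, this gives $xA'-A=\gamma-\lambda x^2$. Then (2.2) forces $W'=0$, which is impossible. So $b_1=0$ and $\kappa$ is as stated. Finally, when $b_1=0$, equation (2.3) follows by dividing (2.2) by $W$ and differentiating. $\diamondsuit$

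If $W$ is an even polynomial, then (2.2) shows that $WA$ is an even polynomial plus a multiple of $x$.

**Lemma 2.2.** *Let $W$ be an even polynomial, let $A$ solve* (2.2), *and suppose $A(r)=0\neq W(r)$. Put $\Pi=(x-r)\big(A'(r)-\lambda(x-r)\big)$. Then $rA'(r)=\gamma-\lambda r^2$ and*
$$WA=W\Pi-x\int_r^x\frac{W'(s)}s\,\Pi(s)\,ds.\tag{2.4}$$
*If $x_1<x_2$ are two such zeros and $A'(x_1)=-A'(x_2)>0$, then either $x_1=-x_2$, or $\lambda>0$, $\gamma=\lambda x_1x_2$ and*
$$\int_{x_1}^{x_2}\frac{W'(s)}s\,(s-x_1)(x_2-s)\,ds=0.\tag{2.5}$$

*Proof.* The first identity is (2.2) at $r$. It gives $x\Pi'-\Pi=\gamma-\lambda x^2$. So both sides of (2.4) solve the equation (2.2) for $WA$, and they have the same derivative at $r$. Hence they are equal.

For two zeros put $\delta=A'(x_1)$. Subtracting the first identities gives $(x_1+x_2)\big(\delta-\lambda(x_2-x_1)\big)=0$. If the second factor vanishes, then $\lambda>0$, $\gamma=\lambda x_1x_2$ and $\Pi=\lambda(x-x_1)(x_2-x)$ for either choice of $r$. Evaluating (2.4) at a nonzero endpoint, with $r$ the other endpoint, gives (2.5). $\diamondsuit$

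The data of *Carter type* are defined for $x>|y|$ by
$$g=(x^2-y^2)\Big(\frac{dx^2}{A(x)}+\frac{dy^2}{B(y)}\Big)+\frac{A(dt_1+y^2dt_2)^2+B(dt_1+x^2dt_2)^2}{x^2-y^2},\tag{2.6}$$
$$v^2=(1+x^2)(1+y^2),\quad K=\partial_{t_1}+\partial_{t_2},\quad A=\frac{P(x)}{1+x^2},\quad B=-\frac{Q(y)}{1+y^2}.$$
Here $P$ and $Q$ are polynomial solutions of one and the same equation
$$xP'-P=(1+x^2)R(x^2),\qquad R(s)=R_0+R_1s-\lambda s^2.\tag{2.7}$$
Thus $P$ and $Q$ have degree at most six, contain no $x^3$ or $x^5$, and differ by a multiple of $x$. These are the degenerate horizons of the Kerr–NUT–(A)dS metrics [CLP], [LMP].

The closed models are the following.

**(I)** *Myers–Perry–(A)dS horizons on $S^4$.* Let
$$P=(x^2-a_1^2)(a_2^2-x^2)\big(e+\tfrac15\lambda x^2\big),$$
where $0\le a_1\le a_2$, $a_2>0$, $e>0$, $e+\frac15\lambda a_2^2>0$, and $xP'-P$ vanishes at $x=i$.

- For $0<a_1<a_2$ take (2.6) with $Q=P$, $a_1\le x\le a_2$ and $|y|\le a_1$.
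- For $a_1=a_2$ take (2.1) with $b=a_1^2-x^2$, $WA=-P$ and $|x|\le a_1$.
- For $a_1=0$ take (2.1) with $b=x^2$, $WA=P$ and $0\le x\le a_2$.

In the notation of [CLP] the horizon radius is $r_0=e^{-1/2}$ and the rotation parameters are $r_0a_1,r_0a_2$. The condition at $x=i$ says that $r_0$ is a double root of the radial function.

The other models are solutions from Lemma 2.1 on an interval $[x_1,x_2]$. We require $A>0$ inside, $A(x_j)=0$ and $A'(x_1)=-A'(x_2)=\delta>0$. The surface $\Sigma$ is closed, and $\theta$ is a connection on a principal circle bundle on which $K$ has period $4\pi/\delta$. Such a bundle exists exactly when its degree $d=n\delta\operatorname{Area}(\Sigma)/4\pi$ is an integer. The metric then extends smoothly to the associated $S^2$-bundle [Ber].

**(II)** $b=1$, $A$ is even and $x_1=-x_2$. Locally this is the product of an extreme Kerr–(A)dS horizon and a surface of curvature $\lambda$.

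**(III)** $b=N^2-x^2$, $A$ is even and $-x_1=x_2<N$. For $\lambda\le0$ and $\Sigma=S^2$ these are the horizons of [KL2].

**(IV)** $\lambda>0$, $b=N^2-x^2$, $-N<x_1<x_2<N$, $x_1\ne-x_2$, and
$$5(N^2-1)=3x_1^2+4x_1x_2+3x_2^2,\qquad 2N(x_2-x_1)=N^2-x_1x_2,\tag{2.8}$$
$$A=\lambda(x-x_1)(x_2-x)\Big(1-\frac{x(x-x_1)(x_2-x)(4x+3x_1+3x_2)}{5(1+x^2)(N^2-x^2)}\Big).$$

**Proposition 2.3.** *The models* (I)–(IV) *are rotating horizons with an adapted form. For each $\lambda>0$,* (IV) *is a one-parameter family on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$.*

*Proof.* We first check (IV). Here $W'/x=2(N^2-1-2x^2)$, so the first relation in (2.8) is (2.5). The stated $A$ is (2.4) with $\Pi=\lambda(x-x_1)(x_2-x)$. Hence it solves (2.2) with $\gamma=\lambda x_1x_2$, and $\delta=\lambda(x_2-x_1)$.

To see that $A>0$, assume $x_2>0$, reflecting $x$ if necessary. Suppose $r\le r'$ are the smallest and largest zeros in $(x_1,x_2)$. Then $A'(r)\le0\le A'(r')$, and $sA'(s)=\lambda(x_1x_2-s^2)$ at each zero $s$. If $x_1<0$, this gives $r'<0<r$, which is absurd. If $x_1\ge0$, it gives $r=r'$ and $A'(r)=0$. Then (2.3) gives $A''(r)=-2\lambda<0$ at a minimum of $A$, again a contradiction.

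Since $\kappa=\lambda(N^2-x_1x_2)>0$, we have $\Sigma=S^2$ and
$$d=\frac{2N(x_2-x_1)}{N^2-x_1x_2}.\tag{2.9}$$
So the second relation in (2.8) says $d=1$. With $x_j=Nu_j$, the relations become $u_2=(1+2u_1)/(2+u_1)$ and $N^{-2}=1-\frac15(3u_1^2+4u_1u_2+3u_2^2)$. They have solutions for all $u_1$ in an interval around $0$, for example $u_1=0$, $u_2=\frac12$, $N^2=\frac{20}{17}$.

It remains to exhibit the adapted forms. In (2.1) the metric $u^{-2}g$ is Kähler with $u=1$, $x$ or $N+x$, according as $b=1$, $x^2$ or $N^2-x^2$. In (2.6) it is Kähler with $u=x+y$ [ACG]. In each case $1/u$ is a Killing potential, so $\rho$ is $J$-invariant. On $S^4$ the local form extends by simple connectivity. $\diamondsuit$

**3. Conformally Kähler horizons.** Our main result is the following.

**Theorem 3.1.** *A rotating horizon admits an adapted form, for one of its orientations, if and only if it is isometric to one of the models* (I)–(IV) *by an isometry preserving $X$.*

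**Corollary 3.2.** *Let $(g,X)$ be a rotating horizon on $S^4$. Suppose that on some nonempty open set $g$ is conformal to a Kähler metric whose complex structure leaves $\rho$ invariant. Then $(g,X)$ is a Myers–Perry–(A)dS horizon.*

The corollary follows because the local adapted form extends to $S^4$, while (II)–(IV) are $S^2$-bundles over surfaces.

For $\lambda=0$ the list is short. Family (IV) is absent, and in (II) the base is a flat torus. In (III) we have $\kappa=-\gamma=A(0)>0$ and $d=2N/x_2\ge3$, which gives the Ricci-flat near-horizon geometries of [KL2].

By Proposition 2.3 only necessity remains to be proved. Fix an adapted form $\psi=u\,g(J\cdot,\cdot)$. The sets $M_0=\{\psi\ne0\}$ and $M_1=M_0\cap\{K\ne0\}$ are connected and dense. On $M_0$ put
$$\tau=1/u,\qquad k=\tau^2g,\qquad w=\tau v.$$
In the rest of this section all operations refer to the Kähler metric $k$, whose Ricci tensor is $\rho_k$.

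By Lemma 1.2, $K$ is a holomorphic Killing field of $k$ and preserves $\tau$ and $w$. Since
$$\rho=\rho_k+2\tau^{-1}\nabla d\tau+(\tau^{-1}\Delta\tau-3\tau^{-2}|d\tau|^2)k,$$
the tensor $\nabla d\tau$ is $J$-invariant. So $L=J\nabla\tau$ is a holomorphic Killing field commuting with $K$. It is a constant multiple of the $g$-dual of $d^*\psi$, and hence extends to a Killing field of $(M,g)$.

Put $Df=\Delta f+\langle d\log(w^2\tau^{-4}),df\rangle$. Equations (1.1) and (1.2) become
$$\rho_k+4\tau^{-1}\nabla d\tau-2w^{-1}\nabla dw-2w^{-4}K^\flat\otimes K^\flat=\sigma k,\tag{3.1}$$
$$\sigma=\lambda\tau^{-2}-D\log\tau=\mu w^{-2}+2w^{-4}|K|^2-D\log w.\tag{3.2}$$

**Lemma 3.3.** *After rescaling $(v,K)$, there is a function $\varphi$ on $M_0$ with $K=J\nabla\varphi$ and $w^2=1+\varphi^2$. The functions $u$ and $\eta=\varphi/\tau$ extend continuously to $M$, and $v^2=u^2+\eta^2$.*

*Proof.* Locally $K=J\nabla\varphi$. The $J$-anti-invariant part of (3.1) says that $\nabla dw-w^{-3}d\varphi\otimes d\varphi$ is $J$-invariant, that is,
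$$\bar\partial(\nabla^{1,0}w)=w^{-3}\,\bar\partial\varphi\otimes\nabla^{1,0}\varphi.$$
The field $\nabla^{1,0}\varphi$ is holomorphic, so applying $\bar\partial$ gives $\bar\partial w\wedge\bar\partial\varphi=0$. Thus $\bar\partial w=f\bar\partial\varphi$ on $M_1$. Since $Kw=K\varphi=0$, both forms take imaginary values on $K$, and $f$ is real.

So locally $w=w(\varphi)$, and the equation reduces to $w''=w^{-3}$. Hence $w'^2+w^{-2}$ is a positive constant on $M_1$, which we rescale to $1$. Then $ww'$ is a potential of $K$ defined on all of $M_1$, and so on $M_0$. We take it as $\varphi$, and get $w^2=1+\varphi^2$.

Near a zero of $\psi$ the function $\eta^2=v^2-u^2$ is positive. The zero set does not separate locally, so $\eta$ has a fixed sign there and extends. $\diamondsuit$

Two freedoms remain. We may replace $(\psi,v,K)$ by $(\beta\psi,\beta v,\beta^2K)$, which fixes $\varphi$ and divides $\tau$ by $\beta$. We may also replace $\psi$ by $-\psi$, which changes the sign of $\varphi$.

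Put
$$p=|d\tau|^2,\quad h=\langle d\tau,d\varphi\rangle,\quad q=|d\varphi|^2,\quad Y=-\tfrac12D\tau,\quad Z=-\tfrac12D\varphi.$$

**Lemma 3.4.** *On $M_0$ we have*
$$\tau^2\sigma=\lambda+2\tau Y+p,\qquad w^2\sigma=\mu+2\varphi Z+q,\tag{3.3}$$
$$dY=\Big(\sigma-\frac{2p}{\tau^2}\Big)d\tau+\frac h{w^2}d\varphi,\qquad dZ=-\frac{2h}{\tau^2}d\tau+\Big(\sigma+\frac q{w^2}\Big)d\varphi,\tag{3.4}$$
$$\langle dh,d\tau\rangle=\langle dp,d\varphi\rangle,\qquad\langle dh,d\varphi\rangle=\langle dq,d\tau\rangle.\tag{3.5}$$

*Proof.* Equations (3.3) are (3.2) with $w^2=1+\varphi^2$. The fields $\nabla\tau$ and $\nabla\varphi$ commute, so
$$dh=2\nabla d\tau(\nabla\varphi,\cdot)=2\nabla d\varphi(\nabla\tau,\cdot).$$
Also $dp=2\nabla d\tau(\nabla\tau,\cdot)$ and $dq=2\nabla d\varphi(\nabla\varphi,\cdot)$. This proves (3.5).

A Killing potential $f$ satisfies $d\Delta f=-2\rho_k(\nabla f,\cdot)$. By (3.1),
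$$\rho_k=\sigma k-\frac4\tau\nabla d\tau+\frac{2\varphi}{w^2}\nabla d\varphi+\frac2{w^4}(d\varphi\otimes d\varphi+K^\flat\otimes K^\flat).$$
Differentiating $Y=-\frac12\Delta\tau+2p/\tau-\varphi h/w^2$ and $Z=-\frac12\Delta\varphi+2h/\tau-\varphi q/w^2$ now gives (3.4). $\diamondsuit$

Theorem 3.1 follows from Propositions 4.1 and 5.2 below.

**4. Dependent potentials.**

**Proposition 4.1.** *If $d\tau\wedge d\varphi\equiv0$, then the horizon is one of the models of Calabi type in* (I)–(IV).

*Proof.* Both functions have $J$-invariant Hessian, so $\tau=\tau_0+\tau_1\varphi$ with constants $\tau_0,\tau_1$. We normalize $\tau_0^2+\tau_1^2=1$.

By (3.4), $Z$ and $\sigma+q/w^2-2\tau_1^2q/\tau^2$ are locally functions of $\varphi$ on $M_1$. By (3.3), so is $\sigma-q/w^2$. The polynomial $\tau^2-\tau_1^2w^2$ in $\varphi$ is not zero. Hence $q$, $\sigma$ and $\Delta\varphi$ are locally functions of $\varphi$, and $\varphi$ is a special Kähler–Ricci potential. By the local structure theorem of [DM], near each point of $M_1$
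$$k=q^{-1}d\varphi^2+q\,\theta^2+\ell(\varphi)g_\Sigma,$$
where $\ell$ is affine, $d\theta=\ell'\,\mathrm{vol}_\Sigma$ and $\theta(K)=1$.

Put $x=\tau_0\eta-\tau_1u$, a continuous function on $M$. Then $dx=\tau^{-2}d\varphi$, $u=\tau_0-\tau_1x$, $\eta=\tau_1+\tau_0x$ and $v^2=1+x^2$. So $g$ has the form (2.1) with $A=q/\tau^2$ and $b=\ell/\tau^2$. This $b$ is a polynomial in $x$ of degree at most two, it is divisible by $u$, and its discriminant is $\ell'^2$.

By Lemma 2.1, after scaling $g_\Sigma$,
$$b=1,\qquad b=x^2,\qquad\text{or}\qquad b=\pm(N^2-x^2)\ \text{ with }N>0.$$
As $M_1$ is connected, the same $b$ and $A$ serve everywhere. They are positive on the interval $x(M_1)=(x_1,x_2)$, and $|K|_g^2=|dx|_g^2=A(x)$. Since $u$ divides $b$, the preimage of this interval is exactly $M_1$. The gradient flow of $x$ identifies $M_1$ with the product of the interval and a closed connected level set.

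There are three kinds of endpoints.

(a) $b(x_j)\neq0$. Then $x$ is smooth at its extremum, so $A(x_j)=0$.

(b) $x_j=\pm N$. Since $A$ is bounded, $WA$ vanishes at $x_j$, and by (2.2) it vanishes to second order. So $A$ is smooth at $x_j$, $A(x_j)=0$ and $2x_jA'(x_j)=\gamma-\lambda N^2$. The level sets shrink to a point.

(c) $b=x^2$ and $x_j=0$. Boundedness of $A$ forces $WA$ to be even, and $A(0)=\gamma=\kappa$.

We have $\big|d|K|\big|=\frac12|A'(x)|$ in the metric $g$. By Lemma 1.3, at every endpoint with $A(x_j)=0$ we have $A'(x_j)\ne0$, and $K$ has least period $4\pi/|A'(x_j)|$. If there is an endpoint of kind (a), the level sets are therefore principal circle bundles over the closed surface $\Sigma=x^{-1}(x_j)$, which is oriented by $J$.

*One endpoint of kind* (c). We may assume $x_1=0$, and then $x_2$ is of kind (a). As $A'(0)=0$, we must have $\kappa=A(0)>0$. So $\Sigma=S^2$, the flat circle bundle is trivial, and $WA$ is even with zeros at $0$ and $\pm x_2$. This is (I) with $a_1=0$.

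In all remaining cases $A'(x_1)=-A'(x_2)>0$.

*Two endpoints of kind* (b). Then $WA$ has double zeros at $\pm N$, so it is even. The level sets are distance spheres, and we get (I) with $a_1=a_2=N$.

*Two endpoints of kind* (a). Apply Lemma 2.2. If $x_1=-x_2$, then $A$ is even and $b(0)>0$, which gives (II) or (III). Otherwise (2.5) holds. The function $W'/x$ is positive on the interval for $b=1$, $b=x^2$ and $b=x^2-N^2$, so $b=N^2-x^2$. Then (2.5) is the first relation of (2.8), $A$ is given by (2.4), and the degree is (2.9). Since
$$N^2-x_1x_2-N(x_2-x_1)=(N+x_1)(N-x_2)>0,$$
we have $0<d<2$. So $d=1$, and we get (IV).

*One endpoint of kind* (a) *and one of kind* (b). We show that this is impossible. After a reflection the endpoints are $N$ and $r>-N$. Put $\delta=A'(r)=-A'(N)\neq0$. Then $\gamma=\lambda r^2+r\delta=\lambda N^2-2N\delta$, whence $\delta(2N+r)=\lambda(N^2-r^2)$ and $\lambda\ne0$. In Lemma 2.2 we therefore have
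$$\Pi=\lambda(x-r)(r'-x),\qquad r'=\frac{N(N+2r)}{2N+r},\qquad\gamma=\lambda rr'.$$
Evaluating (2.4) at $N$ gives
$$0=\int_r^N(2s^2+1-N^2)(s-r)(r'-s)\,ds=-\frac{(N-r)^4\big(5+(2N+r)(2N+3r)\big)}{30(2N+r)}.$$
Hence $r<-2N/3$, and so $r'<0$. Now $r$ is the left endpoint, so $\delta>0$ and $\lambda>0$. Thus $A(0)=-\gamma<0$, although $0\in(r,N)$. This is a contradiction. $\diamondsuit$

**5. Independent potentials.** Suppose now that $M^\circ=M_0\cap\{d\tau\wedge d\varphi\neq0\}$ is nonempty. Since $K\tau=0$, its complement in $M_0$ is the set where the holomorphic fields $\nabla^{1,0}\tau$ and $\nabla^{1,0}\varphi$ are dependent. So $M^\circ$ is connected and dense.

**Proposition 5.1.** *On $M^\circ$ the horizon is locally of Carter type, with functions $x\ge|y|$ that are continuous on $M$.*

*Proof.* Differentiating (3.3) and using (3.4), we get
$$dp=\tau^2d\sigma+\Big(\frac{4p}\tau-2Y\Big)d\tau-\frac{2\tau h}{w^2}d\varphi,\qquad dq=w^2d\sigma+\frac{4\varphi h}{\tau^2}d\tau-\Big(2Z+\frac{2\varphi q}{w^2}\Big)d\varphi.\tag{5.1}$$
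With these formulas the exterior derivatives of (3.4) become
$$\Big(w^2d\sigma-\frac{4h}\tau d\varphi\Big)\wedge d\tau=dh\wedge d\varphi,\qquad\Big(\tau^2d\sigma+\frac{2\varphi h}{w^2}d\tau\Big)\wedge d\varphi=dh\wedge d\tau.$$
Hence $\sigma$ and $h$, and then $p$ and $q$, are locally functions of $(\tau,\varphi)$ on $M^\circ$. Moreover
$$w^2\sigma_\varphi=\frac{4h}\tau-h_\tau,\qquad\tau^2\sigma_\tau=-h_\varphi-\frac{2\varphi h}{w^2}.$$
By (5.1) this gives
$$w^2p_\varphi=2\tau h-\tau^2h_\tau,\qquad\tau^2q_\tau=2\varphi h-w^2h_\varphi.\tag{5.2}$$

*Step 1: $h$ does not vanish identically.* Suppose it does. Then $\sigma$ is constant, and (5.1) and (3.3) give $\tau p'=5p+\lambda-\sigma\tau^2$. With $x=u$ it follows that
$$|dx|_g^2=|L|_g^2=A(x)=\tfrac13\sigma-\tfrac15\lambda x^2+cx^{-3}$$
on $M_0$. This $A$ solves (2.2) with $W=x^4$ and $\gamma=\sigma$, and it is positive on $u(M^\circ)=(x_1,x_2)$.

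Along a gradient line of $u$ in $M^\circ$ the function $w$ is constant, and $u$ takes all values in $(x_1,x_2)$. Since $v=uw$ has a positive minimum, $x_1>0$. So $u$ is smooth on $M$ and $A(x_j)=0$. Lemma 1.3, applied to $L$, gives $A'(x_1)=-A'(x_2)>0$. Now Lemma 2.2 gives (2.5), which is impossible since $W'/x=4x^2$.

*Step 2: a first integral.* Put
$$E=w^2p+\tau^2q-2\varphi\tau h=p+|\varphi\,d\tau-\tau\,d\varphi|^2.$$
Equations (3.5) read
$$h(p_\tau-h_\varphi)=ph_\tau-qp_\varphi,\qquad h(q_\varphi-h_\tau)=qh_\varphi-pq_\tau.$$
Using these and (5.2), we compute
$$hE_\tau=w^2h(p_\tau-h_\varphi)+2\tau qh-2\varphi\tau hh_\tau=Eh_\tau,$$
$$hE_\varphi=\tau^2h(q_\varphi-h_\tau)+2\varphi ph-2\varphi\tau hh_\varphi=Eh_\varphi.$$
By Step 1 and analyticity, $E=Ch$ on $M_0$ for a constant $C$. As $E\not\equiv0$, we have $C\ne0$. The two freedoms noted after Lemma 3.3 allow us to take $C=-1$. In terms of $u$ and $\eta$, the relation $E+h=0$ is
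$$(1+\eta)|du|^2-u\langle du,d\eta\rangle+|d\eta|^2=0.\tag{5.3}$$

*Step 3: separation.* By (5.3), $|d\eta-\frac u2du|^2=(\frac{u^2}4-1-\eta)|du|^2$. So the polynomial $s^2-us+1+\eta$ has real roots $x\ge y$, which are distinct on $M^\circ$ and continuous on $M$. We have
$$x+y=u\ge0,\qquad xy=1+\eta,\qquad v^2=(1+x^2)(1+y^2).$$
Since $x\,du-d\eta=(x-y)dx$ and $y\,du-d\eta=(y-x)dy$, equation (5.3) says $\langle dx,dy\rangle=0$.

Write $|dx|_g^2=A/(x^2-y^2)$ and $|dy|_g^2=B/(x^2-y^2)$, where $A,B$ are locally functions of $(x,y)$. The $k$-gradients of $-\tau$ and $\varphi+\tau$ are the commuting fields
$$U_1=\frac{A\partial_x+B\partial_y}{x^2-y^2},\qquad U_2=\frac{y^2A\partial_x+x^2B\partial_y}{x^2-y^2}.$$
Their dual forms $x^2dx/A-y^2dy/B$ and $-dx/A+dy/B$ are therefore closed. This means $A=A(x)$ and $B=B(y)$. Choosing coordinates with $\partial_{t_i}=JU_i$, we obtain the metric (2.6), with $K=\partial_{t_1}+\partial_{t_2}$. This normal form is one of the ambitoric forms of [ACG].

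Finally, with $P=(1+x^2)A$ and $Q=-(1+y^2)B$, equation (1.2) becomes
$$\frac{xP'-P}{(1+x^2)^2}+\frac\mu{1+x^2}+\lambda x^2=\frac{yQ'-Q}{(1+y^2)^2}+\frac\mu{1+y^2}+\lambda y^2.$$
Both sides equal a constant, which gives (2.7). $\diamondsuit$

**Proposition 5.2.** *If $d\tau\wedge d\varphi\not\equiv0$, then the horizon is the model* (I) *with $0<a_1<a_2$.*

*Proof.* The same $P$ and $Q$ serve on all of $M^\circ$. We have $A>0$ on $I=x(M^\circ)=(x_1,x_2)$ and $B>0$ on $I'=y(M^\circ)=(y_1,y_2)$.

The fields $\partial_{t_1}=-L$ and $\partial_{t_2}=K+L$ are Killing fields on $(M,g)$. Their Gram determinant is $AB$, and $(x^2-y^2)|\partial_{t_1}|^2=A+B$. By continuity these identities hold on all of $M$. So every point at which $A>0$ and $B>0$ lies in $M^\circ$.

It follows that the submersion $(x,y):M^\circ\to I\times I'$ is proper, and hence onto. Therefore $x_1\ge\max(|y_1|,|y_2|)$, and $A$ and $B$ vanish at the endpoints of their intervals. The fibres are connected, so they are orbits of the two Killing fields. Thus $M^\circ=I\times I'\times\mathbb R^2/\Lambda$ for a lattice $\Lambda$, and $M$ is the completion of the metric (2.6) on it.

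The field $\xi_r=r^2\partial_{t_1}-\partial_{t_2}$ satisfies
$$|\xi_r|^2=\frac{A(r^2-y^2)^2+B(r^2-x^2)^2}{x^2-y^2}.$$
For $r=x_j$ it vanishes over the open side $x=x_j$ of the rectangle, and $\big|d|\xi_r|\big|$ tends to $\frac12|A'(x_j)|$ there. By Lemma 1.3, $A'(x_j)\neq0$ and $4\pi\xi_{x_j}/|A'(x_j)|$ is a primitive vector of $\Lambda$. The same holds for $4\pi\xi_{y_l}/|B'(y_l)|$.

Call a corner $(x_j,y_l)$ *regular* if $x_j>|y_l|$. Over a regular corner the orbits shrink to a fixed point of $\mathbb R^2/\Lambda$. The isotropy representation there is faithful, so the two primitive vectors form a basis of $\Lambda$. Comparing determinants, we find that
$$\frac{x_j^2-y_l^2}{|A'(x_j)B'(y_l)|}\quad\text{has the same value at all regular corners.}\tag{5.4}$$
The two corners with $j=2$ are always regular, which leaves three cases.

*Four regular corners.* By (5.4), $(x_1^2-y_1^2)(x_2^2-y_2^2)=(x_1^2-y_2^2)(x_2^2-y_1^2)$. Hence $-y_1=y_2=\alpha<x_1$, and $R(0)=B(0)>0$. Put $s_j=x_j^2$. Equation (2.7) gives $x_jA'(x_j)=R(s_j)$, so (5.4) yields
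$$R(s_1)=c\,x_1(s_1-\alpha^2),\qquad R(s_2)=-c\,x_2(s_2-\alpha^2)$$
with $c>0$. Interpolate $R$ at $0,s_1,s_2$. For $s_1<s<s_2$ the term containing $R(0)$ is negative, so
$$\frac{R(s)}s<c\,\frac{x_1(1-\alpha^2/s_1)(s_2-s)-x_2(1-\alpha^2/s_2)(s-s_1)}{s_2-s_1}\le\frac{c\,(1-\alpha^2/s_2)}{x_2-x_1}\,(x_1x_2-s).$$
On the other hand, $(P/x)'=(1+x^2)R(x^2)/x^2$ has integral zero over $I$. This contradicts
$$\int_{x_1}^{x_2}(1+x^2)(x_1x_2-x^2)\,dx=-(x_2-x_1)^3\Big(\frac13+\frac{3x_1^2+4x_1x_2+3x_2^2}{15}\Big)<0.$$

*Three regular corners.* Replacing $y$ by $-y$ if necessary, we have $x_1=y_2>|y_1|$. Then $P$ and $Q$ have a common nonzero root, so $P=Q$. Denote $y_1<x_1<x_2$ by $r_1<r_2<r_3$, and write
$$P=FG,\qquad F=\prod_i(x-r_i)=x^3-e_1x^2+e_2x-e_3.$$
The signs of $P'(r_i)$ are $-,+,-$, so all $G(r_i)$ are negative. By (5.4), the number $|r_j^2-r_l^2|\,|P'(r_i)|/(1+r_i^2)$ is the same for all $\{i,j,l\}=\{1,2,3\}$. Dividing by the Vandermonde determinant, we get
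$$(e_1-x)G\equiv c(1+x^2)\pmod F,\qquad c<0.$$
Since $P$ has degree at most six and contains no $x^3$ or $x^5$,
$$G=c_3(x^3+e_1x^2+e_3-e_1e_2)+c_1(x+e_1)$$
for some constants $c_1,c_3$. Consequently
$$(e_1-x)G\equiv(c_1-c_3e_2)(e_1^2-x^2)+2c_3(e_1e_2-e_3)x\pmod F.$$
Comparing the even terms gives $c(1+e_1^2)=0$, a contradiction.

*Two regular corners.* Now $x_1=y_2=-y_1=a_1>0$. Hence $P=Q$ is even, with zeros $\pm a_1$ and $\pm a_2$, where $a_2=x_2$. By (2.7), $P$ has the form given in (I), and the inequalities on $e$ follow from $B(0)>0$ and $A'(a_2)<0$. The lattice $\Lambda$ is generated by the primitive vectors at a regular corner, so it is determined by $P$. Thus $(M,g,X)$ is the Myers–Perry–(A)dS horizon with these parameters. $\diamondsuit$

**References.**

[ACG] V. Apostolov, D. M. J. Calderbank, P. Gauduchon, *Ambitoric geometry I: Einstein metrics and extremal ambikähler structures*, J. reine angew. Math. **721** (2016), 109–147.

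[BG] A. Barros, J. N. V. Gomes, *Triviality of compact m-quasi-Einstein manifolds*, Results Math. **71** (2017), 241–250.

[Ber] L. Bérard Bergery, *Sur de nouvelles variétés riemanniennes d'Einstein*, Publ. Inst. É. Cartan (Nancy) **4** (1982), 1–60.

[CLP] W. Chen, H. Lü, C. N. Pope, *General Kerr-NUT-AdS metrics in all dimensions*, Class. Quantum Grav. **23** (2006), 5323–5340.

[CD] A. Colling, M. Dunajski, *Quasi-Einstein structures and Hitchin's equations*, arXiv:2504.18475.

[CDKL] A. Colling, M. Dunajski, H. Kunduri, J. Lucietti, *New quasi-Einstein metrics on a two-sphere*, arXiv:2403.04117.

[DM] A. Derdziński, G. Maschler, *Local classification of conformally-Einstein Kähler metrics in higher dimensions*, Proc. London Math. Soc. (3) **87** (2003), 779–819.

[DL] M. Dunajski, J. Lucietti, *Intrinsic rigidity of extremal horizons*, arXiv:2306.17512.

[HI] S. Hollands, A. Ishibashi, *All vacuum near-horizon geometries in D dimensions with (D−3) commuting rotational symmetries*, arXiv:0909.3462.

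[HOY] T. Houri, T. Oota, Y. Yasui, *Closed conformal Killing–Yano tensor and Kerr-NUT-de Sitter spacetime uniqueness*, Phys. Lett. B **656** (2007), 214–216.

[J] W. Jelonek, *Compact conformally Kähler Einstein-Weyl manifolds*, arXiv preprint (2011).

[KFK] P. Krtouš, V. P. Frolov, D. Kubizňák, *Hidden symmetries of higher-dimensional black holes and uniqueness of the Kerr-NUT-(A)dS spacetime*, Phys. Rev. D **78** (2008), 064022.

[KL1] H. K. Kunduri, J. Lucietti, *A classification of near-horizon geometries of extremal vacuum black holes*, arXiv:0806.2051.

[KL2] H. K. Kunduri, J. Lucietti, *An infinite class of extremal horizons in higher dimensions*, arXiv:1002.4656.

[KL3] H. K. Kunduri, J. Lucietti, *Classification of near-horizon geometries of extremal black holes*, Living Rev. Relativity **16** (2013), 8.

[LMP] H. Lü, J. Mei, C. N. Pope, *Kerr-AdS/CFT correspondence in diverse dimensions*, JHEP **04** (2009), 054.

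[P] M. Pontecorvo, *On twistor spaces of anti-self-dual Hermitian surfaces*, Trans. Amer. Math. Soc. **331** (1992), 653–661.

[S] U. Semmelmann, *Conformal Killing forms on Riemannian manifolds*, Math. Z. **245** (2003), 503–527.
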